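# The Pontryagin class of a quadratic Lie 2-algebroid from a single 4-form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheng proved that a quadratic Lie 2-algebroid over $M$ has a first Pontryagin class in $H^5(M)$ and that, when $l_1$ is injective, this class is the obstruction to a CLWX-extension. We give a short, self-contained proof of both statements by extending the ternary bracket to a 4-form and differentiating that form. The proof needs no hypothesis on $l_1$. We also show that the class always vanishes when $l_1$ is injective, although it can be nonzero in general.

## 1. Introduction

### Previous results

Ševera [Se] and Bressler [B] showed that a transitive quadratic Lie algebroid extends to a Courant algebroid if and only if its first Pontryagin class vanishes. Chen, Stiénon and Xu [CSX] treated the regular case. Sheng [Sh, Theorems 4.3 and 5.6] proved the following higher analogue.

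> For a quadratic Lie 2-algebroid, the 5-form $\mathcal S(R_\gamma,I_\gamma)$ is closed, and its cohomology class is independent of the connection. If $l_1$ is injective, a CLWX-extension exists if and only if this class vanishes.

To my knowledge, Sheng's is the only proof of this theorem in the literature. It decomposes all brackets along a splitting and derives ten structure equations. Independence of the splitting takes five further lemmas. The extension has a ternary bracket with sixteen terms. Its axioms are checked component by component, and the Jacobiator identity is left to the reader.

Related characteristic forms occur in higher Chern–Weil theory [KS, FRS] and in recent work on gauge fields valued in a 2-term $L_\infty$-algebra [HD, HCS]. Those works concern the forms rather than the extension problem.

### What is new

1. **A simpler proof.** Closedness, independence of the connection, and both directions of the obstruction theorem follow from one formula,
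$$\delta(\omega_\sigma+\rho^*H)=\rho^*(P_\sigma+dH).$$
The argument uses no structure equations, transgression computations or graded symplectic geometry. It quotes no result from the papers cited here, and every axiom is verified.
2. **A stronger theorem.** The obstruction theorem holds for arbitrary $l_1$, and all extensions are parametrized.
3. **Vanishing in the original case.** If $l_1$ is injective, the class is always zero, so an extension always exists. Without injectivity the obstruction does occur (Section 5).

### Sources of the ideas

Encoding an extension by a closed form on the algebroid is modelled on the coherent 3-forms of [CSX]. Ikeda and Uchino [IU] describe symplectic NQ-manifolds of degree 3 by a skew bracket, a symmetric map and a $\delta$-closed 4-form; see also [G, C]. Liu and Sheng [LS] obtain CLWX 2-algebroids from such manifolds. Identity (7) and Step 4 below prove directly the part of this correspondence that we need. The skew-symmetry of $J$ used in Step 4 is a standard device for Courant algebroids and also appears in [LS].

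## 2. Definitions and statement

The definitions are those of [Sh], with dual bundles identified by the given pairings.

### Leibniz 2-algebras

Consider a linear map $\partial:V_{-1}\to V_0$, a degree-zero bilinear product $\diamond$ on $V_{-1}\oplus V_0$, and a trilinear map $\Omega:V_0^3\to V_{-1}$. Throughout, $\diamond$ is skew on $V_0\times V_0$ and $\Omega$ is alternating. Put
$$J(x,y,z)=x\diamond(y\diamond z)-(x\diamond y)\diamond z-y\diamond(x\diamond z),$$
and for $a_1,\dots,a_4\in V_0$ put
$$
\begin{aligned}
F(a_1,\dots,a_4)={}&\sum_{i=1}^3(-1)^{i+1}a_i\diamond\Omega(\dots\widehat{a_i}\dots)+\Omega(a_1,a_2,a_3)\diamond a_4\\
&+\sum_{i<j}(-1)^{i+j}\Omega(a_i\diamond a_j,\dots\widehat{a_i}\dots\widehat{a_j}\dots).
\end{aligned}
$$
These data form a *Leibniz 2-algebra* if, for $a,b,c\in V_0$ and $m,n\in V_{-1}$:

- **(L1)** $\partial(a\diamond m)=a\diamond\partial m$ and $\partial(m\diamond a)=\partial m\diamond a$.
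- **(L2)** $\partial m\diamond n=m\diamond\partial n$.
- **(L3)** $J(a,b,c)=\partial\Omega(a,b,c)$.
- **(L4)** $J(a,b,m)=\Omega(a,b,\partial m)$, $\;J(a,m,b)=\Omega(a,\partial m,b)$ and $J(m,a,b)=\Omega(\partial m,a,b)$.
- **(L5)** $F=0$.

If also $m\diamond a=-a\diamond m$, they form a *Lie 2-algebra*, and we write $(l_1,l_2,l_3)$ for $(\partial,\diamond,\Omega)$.

### Quadratic Lie 2-algebroids

Let $A\to M$ be a vector bundle, $\rho:A\to TM$ a surjective bundle map, and $G=\ker\rho$. We write $a,b,c,e$ for sections of $A$, $\;u,v$ for sections of $G$, $\;\xi,\eta$ for sections of $A^*$, and $m,n$ for sections of $G^*$.

A *quadratic Lie 2-algebroid* $\mathcal A$ is a Lie 2-algebra structure on $V_{-1}=\Gamma(G^*)$, $V_0=\Gamma(A)$ with the following properties. The maps $l_1:G^*\to G\subset A$ and $l_3:\wedge^3A\to G^*$ are bundle maps. The Leibniz rule $l_2(a,fy)=fl_2(a,y)+(\rho(a)f)y$ holds for $f\in C^\infty(M)$ and $y$ of either degree. Finally, writing $[a,b]=l_2(a,b)$:

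- **(Q1)** $\langle m,l_1n\rangle=\langle n,l_1m\rangle$.
- **(Q2)** $\rho(a)\langle m,u\rangle=\langle l_2(a,m),u\rangle+\langle m,[a,u]\rangle$.
- **(Q3)** $\langle l_3(a,b,u),v\rangle=-\langle l_3(a,b,v),u\rangle$.

The Leibniz rule gives $J(a,b,fc)-fJ(a,b,c)=\big(([\rho a,\rho b]-\rho[a,b])f\big)c$. Since $J=l_1l_3$ is tensorial,
$$\rho[a,b]=[\rho a,\rho b].\tag{1}$$
In particular $[a,u]\in\Gamma(G)$, as (Q2) requires.

For a splitting $\sigma:TM\to A$ of $\rho$, define
$$R(X,Y)=\sigma[X,Y]-[\sigma X,\sigma Y],\qquad I(X,Y,Z)=-l_3(\sigma X,\sigma Y,\sigma Z).$$
These forms take values in $G$ and $G^*$. The *Pontryagin form* is
$$P_\sigma(X_1,\dots,X_5)=\sum_{i<j}(-1)^{i+j+1}\big\langle I(\dots\widehat{X_i}\dots\widehat{X_j}\dots),\,R(X_i,X_j)\big\rangle .$$
A connection in [Sh] also includes a map $\gamma:\wedge^2TM\to G^*$. It cancels in the definitions of the curvatures $R_\gamma$ and $I_\gamma$, which are exactly our $R$ and $I$. Thus $P_\sigma=\mathcal S(R_\gamma,I_\gamma)$ for every $\gamma$.

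### CLWX-extensions

A *CLWX 2-algebroid* on $A^*\oplus A$ with anchor $\rho$ is a Leibniz 2-algebra structure on $V_{-1}=\Gamma(A^*)$, $V_0=\Gamma(A)$ in which $\partial$ and $\Omega$ are bundle maps and:

- **(C1)** $a\diamond\xi+\xi\diamond a=\rho^*d\langle\xi,a\rangle$.
- **(C2)** $\langle\xi,\partial\eta\rangle=\langle\eta,\partial\xi\rangle$.
- **(C3)** $\rho(a)\langle\xi,b\rangle=\langle a\diamond\xi,b\rangle+\langle\xi,a\diamond b\rangle$ and $\langle\xi\diamond a,b\rangle=-\langle\xi\diamond b,a\rangle$.
- **(C4)** $\langle\Omega(a,b,c),e\rangle$ is alternating in all four arguments.

These are Sheng's axioms (ii)–(v), written out by degree.

Let $r:A^*\to G^*$ be restriction. Its kernel is $\rho^*T^*M$. A *CLWX-extension* of $\mathcal A$ is a CLWX 2-algebroid whose quotient by $\rho^*T^*M$ is $\mathcal A$. That is, $r\oplus\mathrm{id}_A$ carries $(\partial,\diamond,\Omega)$ to $(l_1,l_2,l_3)$.

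Sheng also requires the sequence
$$0\to T^*M\xrightarrow{\rho^*}A^*\xrightarrow{\partial}A\xrightarrow{\rho}TM\to0$$
to be exact. Since $\partial=l_1r$, exactness means that $l_1:G^*\to G$ is bijective, or equivalently injective. So under his hypothesis the two notions of extension coincide.

**Theorem.** *Let $\mathcal A$ be any quadratic Lie 2-algebroid, and let $\sigma$ be a splitting.*

**(a)** *The form $P_\sigma$ is closed, and its class in $H^5(M)$ is independent of $\sigma$.*

**(b)** *The CLWX-extensions of $\mathcal A$ are in bijection with the 4-forms $H$ on $M$ such that $P_\sigma+dH=0$. In particular, an extension exists if and only if $[P_\sigma]=0$.*

**(c)** *If $l_1$ is injective, then $[P_\sigma]=0$. Hence $\mathcal A$ has an exact CLWX-extension.*

Sheng's theorem consists of (a) and the case of (b) in which $l_1$ is injective.

## 3. Proof of (a) and (b)

On $\Gamma(\wedge^\bullet A^*)$ define $\delta$ by the Koszul formula
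$$
\begin{aligned}
\delta\alpha(a_1,\dots,a_{k+1})={}&\sum_i(-1)^{i+1}\rho(a_i)\,\alpha(\dots\widehat{a_i}\dots)\\
&+\sum_{i<j}(-1)^{i+j}\alpha([a_i,a_j],\dots\widehat{a_i}\dots\widehat{a_j}\dots).
\end{aligned}\tag{2}
$$
As for the de Rham differential, $\delta$ is a derivation of degree one. This uses only skew-symmetry and the Leibniz rule, not the Jacobi identity. By (1),
$$\delta\rho^*=\rho^*d,\qquad \delta^2f=0,\qquad \delta^2\xi(a,b,c)=\sum_{\rm cyc}\langle\xi,[[a,b],c]\rangle=-\langle\xi,J(a,b,c)\rangle.\tag{3}$$

Since $A/G=TM$, we also have the following fact of linear algebra.

**(∗)** The map $\rho^*$ is injective, and a form $\alpha$ on $A$ that vanishes whenever one argument lies in $G$ equals $\rho^*\sigma^*\alpha$.

### Step 1. An extension is determined by a 4-form

In any extension, the definition together with (C3) and (C1) forces
$$\partial=l_1r,\qquad a\diamond b=[a,b],\qquad \langle a\diamond\xi,b\rangle=\rho(a)\langle\xi,b\rangle-\langle\xi,[a,b]\rangle,\tag{4}$$
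$$\xi\diamond a=\delta\langle\xi,a\rangle-a\diamond\xi=-\iota_a\delta\xi.\tag{5}$$
We take (4) and (5) as the definitions of $\partial$ and $\diamond$. Only $\Omega$ remains to be chosen. By (C4), it is equivalent to the 4-form $\omega(a,b,c,e)=\langle\Omega(a,b,c),e\rangle$ on $A$. The condition $r\Omega=l_3$ reads
$$\omega(a,b,c,u)=\langle l_3(a,b,c),u\rangle\qquad\text{for }u\in\Gamma(G).\tag{6}$$
Call a 4-form satisfying (6) a *lift*.

There is a lift $\omega_\sigma$ with $\sigma^*\omega_\sigma=0$. It suffices to define it on quadruples whose entries each lie in $\sigma(TM)$ or in $G$. If all four lie in $\sigma(TM)$, set it to zero. Otherwise permute an entry from $G$ into the last place, apply (6), and multiply by the sign of the permutation. The result is independent of the permutation, by (Q3) and the skew-symmetry of $l_3$. By (∗), the lifts are then exactly the forms
$$\omega=\omega_\sigma+\rho^*H,\qquad H\text{ a 4-form on }M.$$

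For every lift, $r\oplus\mathrm{id}$ carries $(\partial,\diamond,\Omega)$ to $(l_1,l_2,l_3)$. Indeed, $r(a\diamond\xi)=l_2(a,r\xi)$ by (Q2), and then $r(\xi\diamond a)=l_2(r\xi,a)$ because $r\delta f=0$. Consequently (L1) and (L3), which are equations in $\Gamma(A)$, are inherited from $\mathcal A$. Axiom (C2) follows from (Q1), and (C1), (C3), (C4) hold by construction. Only (L2), (L4) and (L5) remain.

### Step 2. The differential of a lift

For every lift $\omega$,
$$\langle F(a_1,\dots,a_4),a_5\rangle=\delta\omega(a_1,\dots,a_5).\tag{7}$$
To see this, use (5) to write
$$F=\delta\big(\omega(a_1,\dots,a_4)\big)+\sum_{i\le4}(-1)^{i+1}a_i\diamond\Omega(\dots\widehat{a_i}\dots)+\sum_{i<j\le4}(-1)^{i+j}\Omega([a_i,a_j],\dots).$$
Pair with $a_5$ and compare with (2). The first term gives the anchor term with $i=5$. The last sum gives the bracket terms with $j\le4$. By (4), the middle sum gives the anchor terms with $i\le4$, together with
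$$(-1)^i\omega(\dots\widehat{a_i}\dots,[a_i,a_5])=(-1)^{i+5}\omega([a_i,a_5],\dots\widehat{a_i}\dots).$$
These are the bracket terms with $j=5$, which proves (7).

By Step 1, $rF$ is the expression $F$ formed from the brackets of $\mathcal A$, and that expression is zero. So $\delta\omega$ vanishes when $a_5\in\Gamma(G)$, and (∗) gives $\delta\omega=\rho^*\sigma^*\delta\omega$.

Now evaluate $\delta\omega_\sigma$ on $\sigma X_1,\dots,\sigma X_5$. The anchor terms vanish because $\sigma^*\omega_\sigma=0$. Since $[\sigma X_i,\sigma X_j]=\sigma[X_i,X_j]-R(X_i,X_j)$, equation (6) gives
$$\omega_\sigma([\sigma X_i,\sigma X_j],\dots)=\omega_\sigma(\dots,R(X_i,X_j))=-\langle I(\dots),R(X_i,X_j)\rangle,$$
where the dots stand for the other three arguments. Thus $\sigma^*\delta\omega_\sigma=P_\sigma$, and
$$\boxed{\;\delta(\omega_\sigma+\rho^*H)=\rho^*(P_\sigma+dH).\;}\tag{8}$$

### Step 3. Proof of (a)

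If $\sigma'$ is another splitting, then $\omega_{\sigma'}$ is a lift, so $\omega_{\sigma'}=\omega_\sigma+\rho^*H$ for some $H$. By (8), $P_{\sigma'}=P_\sigma+dH$.

For closedness, take $\omega=\omega_\sigma$ and a local frame $e_i$ of $A$ with dual frame $e^i$. Put $\omega_i=\iota_{e_i}\omega$ and $\partial^{ij}=\langle e^j,\partial e^i\rangle$. Then $\Omega=-\sum_i\omega_i\otimes e^i$, so (3) and (L3) give $\delta^2e^j=\sum_i\partial^{ij}\omega_i$. Therefore
$$\delta^2=\sum_{i,j}\partial^{ij}\,\omega_i\wedge\iota_{e_j},$$
because both sides are derivations of degree two that kill functions and agree on the $e^j$. By (8),
$$\rho^*dP_\sigma=\delta^2\omega=\sum_{i,j}\partial^{ij}\,\omega_i\wedge\omega_j=0,$$
since $\partial^{ij}$ is symmetric and 3-forms anticommute. Hence $dP_\sigma=0$. ∎

### Step 4. Proof of (b)

By (7) and (8), the lift $\omega_\sigma+\rho^*H$ satisfies (L5) if and only if $P_\sigma+dH=0$. It remains to show that every lift satisfies (L2) and (L4).

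*Axiom (L2).* For $u\in\Gamma(G)$, equations (4) and (5) give $\langle u\diamond\eta,a\rangle=\langle\eta,[a,u]\rangle$ and $\langle\xi\diamond u,a\rangle=\langle a\diamond\xi,u\rangle$. As $\partial$ takes values in $G$, (L1) and (C2) yield
$$\langle\partial\xi\diamond\eta,a\rangle=\langle\eta,\partial(a\diamond\xi)\rangle=\langle a\diamond\xi,\partial\eta\rangle=\langle\xi\diamond\partial\eta,a\rangle.$$

*Axiom (L4).* Applying (4) twice and then (1), we get
$$\langle J(a,b,\xi),c\rangle+\langle\xi,J(a,b,c)\rangle=([\rho a,\rho b]-\rho[a,b])\langle\xi,c\rangle=0.$$
By (L3) and (C2), it follows that
$$\langle J(a,b,\xi),c\rangle=-\omega(a,b,c,\partial\xi)=\langle\Omega(a,b,\partial\xi),c\rangle.$$
This is the first identity of (L4). Since $\Omega$ is alternating, the other two follow once we show
$$J(a,b,\xi)=-J(a,\xi,b)=J(\xi,a,b).$$
By (5) and (3), $\delta f\diamond a=0$, and hence $a\diamond\delta f=\delta(\rho(a)f)$. Expanding $J$ and using (C1) and (4), we obtain
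$$
\begin{aligned}
J(a,b,\xi)+J(a,\xi,b)&=a\diamond\delta\langle\xi,b\rangle-\delta\big(\langle\xi,[a,b]\rangle+\langle a\diamond\xi,b\rangle\big)=0,\\
J(a,\xi,b)+J(\xi,a,b)&=-\delta\langle\xi,a\rangle\diamond b=0.
\end{aligned}
$$
This proves (b), and with it Sheng's theorem. ∎

## 4. Proof of (c)

Suppose that $l_1:G^*\to G$ is injective, hence invertible. The formula $\nabla_Xu=[\sigma X,u]$ defines a connection on $G$. The bilinear form $g(u,v)=\langle l_1^{-1}u,v\rangle$ is symmetric by (Q1), and it is $\nabla$-parallel by (Q2) and (L1).

Sum the identity
$$[\sigma X,[\sigma Y,\sigma Z]]=\sigma[X,[Y,Z]]-R(X,[Y,Z])-\nabla_X\big(R(Y,Z)\big)$$
cyclically. This gives $J(\sigma X,\sigma Y,\sigma Z)=-d_\nabla R(X,Y,Z)$, so (L3) becomes the Bianchi identity $l_1I=d_\nabla R$. Therefore
$$P_\sigma=g(R\wedge d_\nabla R)=\tfrac12\,d\,g(R\wedge R).$$
By (b), the form $H=-\tfrac12\,g(R\wedge R)$ defines an extension. It is exact because $l_1$ is bijective. ∎

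## 5. An example with nonzero obstruction

Let $\alpha$ be a closed 2-form and $\beta$ a closed 3-form on $M$. Take $A=TM\oplus(M\times\mathbb R)$ with $\rho$ the projection, so that sections of $G$ and $G^*$ are functions. Define
$$[X+f,Y+h]=[X,Y]+\big(Xh-Yf-\alpha(X,Y)\big),$$
$$l_1=0,\qquad l_2(X+f,m)=Xm,\qquad l_3=-\rho^*\beta.$$

Axioms (L1) and (L2) are trivial. Axiom (L3) is $d\alpha=0$, axiom (L4) says that vector fields act on functions as a Lie algebra, and (L5) is $d\beta=0$. Both sides of (Q1) and of (Q3) vanish, and (Q2) is the product rule. So this is a quadratic Lie 2-algebroid.

For the obvious splitting, $R=\alpha$ and $I=\beta$, so $P_\sigma=\alpha\wedge\beta$. On $M=S^2\times S^3$, let $\alpha$ and $\beta$ be the volume forms of the two factors. Then $[P_\sigma]\neq0$, and by (b) there is no CLWX-extension.
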